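\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,framed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{RHP}{Riemann-Hilbert Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\boldsymbol\vartheta}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Toda equations without radial symmetry]{Connection formulae for the periodic Toda equations without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
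We solve the connection problem between zero and infinity for the 2D periodic Toda equation of type $A_n$, for every $n$, without assuming radial symmetry or anti-symmetry. A decaying solution is determined by its data at zero, which we collect in a holomorphic vector function $Q$ on the unit disc. For solutions analytic in the angle we express the angle-dependent amplitudes and phases at infinity explicitly through $Q$. Constant $Q$ and $n=2$ give the theorem of Guest, Its, Kosmakov, Miyahara and Odoi. We also prove that the energy of a decaying solution grows at most linearly if and only if $Q$ can be chosen bounded, compute its angular distribution, and classify the solutions for which this distribution is absolutely continuous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

We study real solutions on $\C^*=\C\setminus\{0\}$ of the 2D periodic Toda equation of type $A_n$, $n\ge1$:
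\begin{equation}\label{toda}
2(w_j)_{t\bar t}=e^{2(w_{j+1}-w_j)}-e^{2(w_j-w_{j-1})},\qquad w_{j+N}=w_j,\quad N=n+1 .
\end{equation}
The sum $w_0+\dots+w_n$ is harmonic and decouples, so we take it to be zero. We write $t=xe^{i\theta}$.

For radial solutions \eqref{toda} is an ODE, and the \emph{connection problem} asks for the asymptotic parameters at $x=\infty$ in terms of those at $x=0$. The case $n=1$ is classical; see \cite{FIKN}. Guest, Its, Kosmakov, Miyahara and Odoi \cite[Theorem 1.1]{GIKMO1} solved the problem for radial solutions with $n=2$ and $w_j+w_{n-j}=0$, after earlier work of Kitaev \cite{Kit} and Kitaev--Vartanian \cite{KV}. Their sequel \cite{GIKMO2} treats a partner equation, again radial with $n=2$. For the opposite sign, the globally smooth radial solutions are described in \cite{TW,GIL}.

In this paper we remove the radial condition. We also allow every $n$ and impose no anti-symmetry. The asymptotic parameters then become functions. Put
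\[
V=\sum_{j=0}^n\bigl(e^{2(w_{j+1}-w_j)}-1\bigr)\ge0,\qquad E(R)=\int_{|t|<R}V\,dA .
\]
By a \emph{solution} we mean a smooth solution on $\C^*$ with $E(1)<\infty$. It is \emph{decaying} if $w\to0$ as $t\to\infty$. It is \emph{regular} if, for large $x$, it extends holomorphically to a fixed strip $|\Im\theta|<s_0$ and tends to $0$ uniformly there. Every radial solution of \eqref{toda} is a regular solution (Appendix \ref{appA}).

We identify vectors with diagonal matrices when they act by multiplication, and put
\[
\omega^s=e^{2\pi is/N},\quad \kappa=\frac{\pi}{2N},\quad \one=(1,\dots,1)^T,\quad(\Pi y)_j=y_{j+1}.
\]

\subsection*{Data at zero}
We shall prove that every decaying solution satisfies, as $x\to0$,
\begin{equation}\label{zero}
w=\gamma\ln x+\rho+o(1),\qquad \frac1{2\pi}\int_0^{2\pi}we^{-il\theta}d\theta=\rho^{(l)}x^l+o(x^l)\quad(l\ge1).
\end{equation}
Here $\gamma$ is \emph{admissible}: $\sum\gamma_j=0$, and $a_j=j+\gamma_j$ is strictly increasing in $j\in\Z$. We write $a=(a_0,\dots,a_n)$. For $l=0,1,\dots$ solve on $\zeta>0$ the linear equations
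\begin{equation}\label{rec}
\frac{dy^{(l)}}{d\zeta}=\Bigl(\frac\gamma\zeta-\Pi\Bigr)y^{(l)}+2\sum_{i=1}^l i\rho^{(i)}\zeta^{i-1}y^{(l-i)},
\end{equation}
with $e^\zeta y^{(0)}\to\one$ and $e^\zeta y^{(l)}$ of polynomial growth at infinity. The \emph{$Q$-function} of $w$ is
\begin{equation}\label{Qdef}
Q(\lambda)=e^{-\rho}\sum_{l\ge0}\lambda^l\lim_{\zeta\to0}\zeta^{-\gamma}y^{(l)}(\zeta).
\end{equation}
Other choices of the $y^{(l)}$ multiply $Q$ by a scalar series, and $Q$ is always understood up to such a factor. Its constant term is
\begin{equation}\label{q}
Q(0)=e^{-\rho}q,\qquad q_j=N^{-\gamma_j}\prod_{l=1}^n\frac{\Gamma\bigl((a_{j+l}-a_j)/N\bigr)}{\Gamma(l/N)} .
\end{equation}
For radial solutions $Q$ is constant. When $Q$ converges we define
\[
v_l(\lambda)=\omega^{-la}Q(\omega^l\lambda),\quad \Delta=\det(v_0,\dots,v_n),\quad e^{2\pi ib(\lambda)}=\frac{\Delta(\omega\lambda)}{\Delta(\lambda)},\quad b(0)=0 .
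\]
The Vandermonde formula gives $\Delta(0)\neq0$.

\subsection*{Data at infinity}
Fix $\lambda$ and put, for real $\alpha$,
\[
\mathbf p(\alpha)=e^{-i\alpha(a+b(\lambda e^{i\alpha}))}Q(\lambda e^{i\alpha}).
\]
For $|\alpha|\le\pi$ let $u(\alpha)$ be the component of $\mathbf p(\alpha)$ orthogonal to all $\mathbf p(\alpha')$ with $\alpha'\in\alpha+\frac{2\pi}N\Z$ and $|\alpha'|<|\alpha|$. With $\dagger$ the Hermitian conjugate, set for $k=1,\dots,n$
\begin{equation}\label{sk}
h(\alpha)=|u(\alpha)|^2,\quad s_k=\frac{u(\pi k/N)^\dagger\,u(-\pi k/N)}{|u(\pi k/N)|\,|u(-\pi k/N)|},\quad \nu_k(\lambda)=-\frac{\ln(1-|s_k|^2)}{2\pi}.
\end{equation}

Our first result is the following. Here $\D$ is the open unit disc.

\begin{thm}\label{T1}
Let $\gamma$ be admissible. Let $Q$ be holomorphic near $\overline\D$, with positive entries at $0$ and with $\Delta\ne0$ on $\overline\D$. There is a unique decaying solution with exponents $\gamma$ and $Q$-function $Q$. It is regular, and as $x\to\infty$, uniformly in $\theta$,
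\begin{equation}\label{infty}
w_j=\sum_{k=1}^n\frac{\sigma_k(\theta)}{\sqrt x}\cos\Bigl(m_kx+\nu_k\ln x+\psi_k(\theta)-\frac{2\pi jk}N\Bigr)+O\Bigl(\frac1x\Bigr),
\end{equation}
where $m_k=4\sin(\pi k/N)$. The connection formulae are $\sigma_k=\sqrt{\nu_k/m_k}$ and
\begin{equation}\label{psi}
\begin{aligned}
\psi_k={}&\frac\pi4+\arg s_k-\arg\Gamma(i\nu_k)+\nu_k\ln\Bigl(16\sin^3\frac{\pi k}N\Bigr)
+2\sum_{l\ne k}\nu_l\ln\Bigl|\frac{\sin\kappa(k+l)}{\sin\kappa(k-l)}\Bigr|\\
&+\frac1{2\pi}\int_{-\pi}^\pi\ln\Bigl|\frac{\sin(\alpha/2-\kappa k)}{\sin(\alpha/2+\kappa k)}\Bigr|\,\frac{h'(\alpha)}{h(\alpha)}\,d\alpha .
\end{aligned}
\end{equation}
The quantities \eqref{sk} are evaluated at $\lambda=e^{i\theta}$, and $h'$ is the derivative away from the jumps of $h$. A term with $s_k=0$ is absent from \eqref{infty}.

Moreover, every regular solution is of this form.
\end{thm}

Appendix \ref{appC} recovers \cite[Theorem 1.1]{GIKMO1} from the case of constant $Q$ and $n=2$.

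The next two results need no regularity in $\theta$. The \emph{energy distribution} of $w$ is the measure $\mathfrak m$ on the circle given, if the limits exist, by
\[
\int g\,d\mathfrak m=\lim_{R\to\infty}\frac1R\int_{|t|<R}g(\theta)\,V\,dA,\qquad g\text{ continuous}.
\]

\begin{thm}\label{T2}
Every decaying solution satisfies \eqref{zero} and is determined by $\gamma$ and $Q$. Its $Q$-function can be chosen holomorphic in $\D$ with $\Delta\ne0$ in $\D$. One has $E(R)=O(R)$ if and only if $Q$ can in addition be chosen bounded. In that case the measures $\nu_k(re^{i\theta})d\theta$ have weak limits $d\nu_k$ as $r\to1$, and
\begin{equation}\label{planch}
d\mathfrak m=N\sum_{k=1}^n\sin\frac{\pi k}N\,d\nu_k .
\end{equation}
\end{thm}

\begin{thm}\label{T3}
The map $w\mapsto(\gamma,Q)$ is a bijection between
\begin{enumerate}
\item decaying solutions with $E(R)=O(R)$ and absolutely continuous $\mathfrak m$;
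\item pairs consisting of an admissible $\gamma$ and a function $Q\in H^\infty(\D,\C^N)$, up to a scalar factor, such that $Q(0)$ has positive entries and $\Delta$ is outer.
\end{enumerate}
\end{thm}

These are nonlinear versions of the theorem that the entire solutions of the planar Helmholtz equation with $\int_{|t|<R}|w|^2=O(R)$ are the Herglotz waves with $L^2$ density \cite{HW}. Formula \eqref{planch} plays the role of the Plancherel identity. We do not treat solutions which fail to decay, and we do not decide whether a bounded $Q$ with a singular inner factor in $\Delta$ always gives a decaying solution. The pointwise formula \eqref{infty} is proved only for regular solutions.

Non-radial solutions of \eqref{toda} have been constructed by loop group factorization \cite{McI,BP,DPW}, and inverse scattering for the elliptic sinh-Gordon equation was considered in \cite{JK}. Far fields for nonlinear Helmholtz equations are obtained in \cite{Ev,GHSZ} for nonlinearities of high order, for which no logarithmic phase appears. We know of no earlier non-radial connection formulae for \eqref{toda}.

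As in \cite{GIKMO1}, we combine the Iwasawa factorization at zero with the Deift--Zhou method \cite{DZ} at infinity. Expanding a recessive solution in a Frobenius basis to define $Q$ is an idea from the ODE/IM correspondence; see \cite{LZ}. Without radial symmetry the Stokes data depend on $\lambda$ and there is a formal monodromy $b(\lambda)$; sections \ref{s2}--\ref{s4} deal with this and prove Theorem \ref{T1}. Section \ref{s5} proves Theorems \ref{T2} and \ref{T3} by potential theory in $\lambda$.

\section{Direct Monodromy Problem}\label{s2}

The letters $C,c,\varepsilon$ denote positive constants which may change from line to line. The following lemma is proved in Appendix \ref{appA}.

\begin{lem}\label{Lzero}
For every solution there are an admissible $\gamma$ and a vector $\rho$ such that $w-\gamma\ln x-\rho=O(x^\varepsilon)$ and $\nabla(w-\gamma\ln x)=O(x^{\varepsilon-1})$ as $x\to0$.
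\end{lem}

For a decaying solution, interior elliptic estimates also give $\nabla w\to0$ at infinity.

\subsection{Lax Pair}
Let $W=e^{-w}\Pi e^w$, $d=\diag(\omega^j)$ and $\Omega=(\omega^{-jl})_{j,l=0}^n$. Equation \eqref{toda} is the compatibility condition of
\begin{equation}\label{lax}
\Psi_t=(w_t-\lambda^{-1}W)\Psi,\qquad\Psi_{\bar t}=(-w_{\bar t}+\lambda W^T)\Psi .
\end{equation}
Throughout we write
\[
\mu=\lambda e^{-i\theta}=re^{i\alpha},\qquad\eta=r^{-1}-r,\qquad\vartheta(\mu)=\mu-\mu^{-1}.
\]
In polar coordinates \eqref{lax} reads
\begin{equation}\label{polar}
\Psi_x=\Bigl(-\frac ixw_\theta-\frac W\mu+\mu W^T\Bigr)\Psi,\qquad
\Psi_\theta=ix\Bigl(w_x-\frac W\mu-\mu W^T\Bigr)\Psi .
\end{equation}
By Lemma \ref{Lzero}, the first coefficient is integrable at $x=0$ and the second tends to $i\gamma$. So there is a unique $F(t,\lambda)$ such that $Fe^{i\theta\gamma}$ solves \eqref{lax} and $F\to I$ as $x\to0$. It is holomorphic in $\lambda\in\C^*$, unitary for $r=1$, and \emph{twisted}: $F(\omega\lambda)=dF(\lambda)d^{-1}$. Also $\det F=1$.

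\subsection{The Model Equation}
The equation $y'=(\gamma/\zeta-\Pi)y$ has a fundamental solution $\Phi(\zeta)\zeta^\gamma$ with $\Phi$ entire and $\Phi(0)=I$. Indeed, the coefficient of $\zeta^l$ in $\Phi$ has entries only in the positions $(j,j+l)$, and the recursion for it divides by $a_{j+l}-a_j>0$. The Mellin--Barnes integral for Meijer's function shows that
\[
y_j(\zeta)=N^{1/2}(2\pi)^{-n/2}\Bigl(\frac N\zeta\Bigr)^{j}G^{N,0}_{0,N}\Bigl(\frac{\zeta^N}{N^N}\,\Big|\,\frac{a_j}N,\dots,\frac{a_{j+n}}N\Bigr)
\]
is a solution. Its first residue gives $y_j\sim q_j\zeta^{\gamma_j}$ at $0$. The standard expansion of $G^{N,0}_{0,N}$ at infinity \cite[\S5.7]{Luke} then gives
\begin{equation}\label{model}
y^{(0)}=\Phi(\zeta)\zeta^\gamma q=e^{-\zeta}\bigl(\one+O(1/\zeta)\bigr),\qquad|\arg\zeta|\le\pi+\kappa .
\end{equation}
This proves \eqref{q}. Solutions with $e^\zeta y$ of polynomial growth on $\zeta>0$ are multiples of $y^{(0)}$.

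\subsection{Monodromy Data}
We describe a line in $\C^N$ by the vector $z\perp\one$ for which it contains $\one+z$.

\begin{lem}\label{Lhyp}
Consider a flat system $dy=(-c_1\Pi\,d\tau+c_2\Pi^{-1}d\bar\tau+B)y$ on the universal cover of $|\tau|\ge\tau_0$. Suppose $c_1>c_2\ge0$ and $\|B\|/(c_1-c_2)$ is below a small constant depending on $N$. There is a unique line of solutions with $|z|\le1$ far along the positive axis. For $|\tau|\ge C\tau_0$ and $|\arg\tau|\le\pi+\kappa$ it satisfies
\[
|z(\tau)|\le C\sup_{|\tau'|\ge|\tau|/C}\|B(\tau')\|/(c_1-c_2).
\]
\end{lem}

\begin{proof}
In the direction $e^{i\beta}$ the unperturbed matrix is normal, and the real part of its eigenvalue on $d^{-l}\one$ is $-(c_1-c_2)\cos(\beta-2\pi l/N)$. For $|\beta|\le7\kappa/4$ the value for $l=0$ lies below the others by at least $c(c_1-c_2)$. Hence the Riccati equation for $z$, run backwards, preserves the ball $|z|\le1$ and contracts it exponentially. Each half-line with such a direction therefore carries a unique solution staying in the ball, and $|z|\le C\sup\|B\|/(c_1-c_2)$ on it.

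Every $\tau$ in the statement starts a half-line of direction $\pm3\kappa/2$ which stays in $|\tau'|\ge|\tau|/C$ and enters the right half-plane on the sheet of the positive axis. From any far point of one half-line with $|\beta|\le 3\kappa/2$, one reaches any other along a segment with $|\beta|\le7\kappa/4$. So they all give the same line of solutions.
\end{proof}

The line is a uniform limit of solutions of initial value problems, so it depends holomorphically on holomorphic parameters. We call it \emph{recessive}.

\begin{prop}\label{Pdirect}
Let $w$ be decaying. There is a function $Q$, holomorphic in $\D$, with $Q(0)=e^{-\rho}q$ and $\Delta\ne0$, such that $\Psi=F\mu^{-\gamma}Q(\lambda)$ has these properties, uniformly for $|\alpha|\le\pi+\kappa$.
\begin{enumerate}
\item[(a)] For fixed $t$, $\Psi e^{-x\vartheta}\to e^{-w}\one$ as $\lambda\to0$. For $x\ge1$ and small $r$, $\ln|\Psi e^{-x\vartheta}|=O(1+xr)$.
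\item[(b)] The line $\C\Psi$ tends to $\C\one$ as $x\to\infty$, uniformly for $r\le r_1<1$.
\end{enumerate}
If $w$ is regular, $Q$ can be chosen holomorphic near $\overline\D$ with $\Delta\neq0$ there.
\end{prop}

Section \ref{s4} will show that this $Q$ is the series \eqref{Qdef}.

\begin{proof}
For $0<r<1$ apply Lemma \ref{Lhyp} to \eqref{lax}, with $\tau=rt/\lambda$ and $(c_1,c_2)=(1/r,r)$. Write the recessive line as $\C F\mu^{-\gamma}Q$, with $\alpha=0$ on the ray $\arg t=\arg\lambda$. This defines a holomorphic map $[Q]:\D\setminus\{0\}\to\mathbb P^n$, and (b) holds for $r$ away from $0$.

For small $r$ put $\zeta=t/\lambda$ and $y=e^w\Psi$. Then
\[
y_\zeta=(2\lambda w_t-\Pi)y,\qquad y_{\bar\zeta}=r^2e^{2w}\Pi^{-1}e^{-2w}y .
\]
Lemma \ref{Lhyp} applies for large $|\zeta|$ with $(c_1,c_2)=(1,0)$ and $B=O(|\zeta|^{-1}+r)$. It gives the same line and completes (b).

As $\lambda\to0$ this system tends to the model equation, locally uniformly in $\zeta$. By the contraction property, its recessive line tends to $\C y^{(0)}$. On any interval $0<\zeta\le\zeta_0$, the coefficients of the equation for $\zeta^{-\gamma}y$ are integrable and differ from those of the model by $O(r^\varepsilon\zeta^{\varepsilon-1})$. Since $\zeta^{-\gamma}y\to e^\rho Q$ as $\zeta\to0$, we get $[Q(\lambda)]\to[e^{-\rho}q]$. So the singularity is removable. Choose a zero-free holomorphic lift with $Q(0)=e^{-\rho}q$; then $y\to y^{(0)}$ locally uniformly.

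Let $\langle y\rangle$ be the mean of the entries of $y$. The matrix $\Pi$ preserves this mean, $\tr w_t=0$, and $z=O(|\zeta|^{-1}+r)$. Hence
\[
d\ln(e^\zeta\langle y\rangle)=O(|\zeta|^{-2}+r^2)\,|d\zeta| .
\]
Integration from $|\zeta|=\zeta_0$ to $x/r$ gives $O(\zeta_0^{-1}+xr)$. With \eqref{model} this proves (a).

Next take $x$ large and $\alpha=-\pi+\pi/N$. By the twisting,
\[
F\mu^{-\gamma}v_l(\lambda)=d^{-l}\Psi(\omega^l\mu),\qquad l=0,\dots,n .
\]
By (b) these vectors lie near the independent lines $\C d^{-l}\one$. Thus $\Delta\ne0$.

Finally let $w$ be regular. The ODEs for its Fourier modes show that, in a slightly smaller strip, its extension solves \eqref{toda} and its derivatives tend to $0$. For large $x$ continue $Fe^{i\theta\gamma}$ to this strip using \eqref{polar}. At $\theta+is$ we get the Lax pair of the complex solution $w(x,\theta+is)$ with spectral parameter $e^s\lambda$. Lemma \ref{Lhyp} does not use reality, so for $s<0$ it defines $[Q]$ in $r<e^{-s}$, with $\Delta\ne0$ as above. For $r<1$, the recessive line along a ray is holomorphic in the complex angle of that ray and constant for real angles near $\arg\lambda$. So the new $[Q]$ extends the old one.
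\end{proof}

\section{Inverse Monodromy Problem and Asymptotics near $x=\infty$}\label{s3}

\subsection{Riemann-Hilbert Problem}
Let $\gamma$ be admissible, and let $Q$ be any holomorphic germ at $0$ with positive $Q(0)$. Scale it so that $Q(0)=e^{-\rho}q$ with $\sum\rho_j=0$. Put
\[
p(\mu)=\mu^{-\gamma-b(\lambda)}Q(\lambda),\qquad p_l=d^{-l}p(\omega^l\mu)=\mu^{-\gamma}(\omega^l\mu)^{-b(\omega^l\lambda)}v_l(\lambda).
\]
Since $v_{l+1}(\lambda)=\omega^{-a}v_l(\omega\lambda)$ and $\det\omega^{-a}=(-1)^n$, we have $\det(v_N,v_1,\dots,v_n)=\Delta(\omega\lambda)$. The definition of $b$ therefore gives the Stokes relation
\begin{equation}\label{stokes}
p_N-p_0=\sum_{l=1}^nc_lp_l ,
\end{equation}
where the $c_l$ are bounded for small $r$ and bounded $\alpha$.

For $l=0,\dots,n$ let $\alpha_l\in(-\pi,\pi]$ be the argument of $\omega^l\mu$. Let $P(\mu)$ have columns $d^{-l}p(re^{i\alpha_l})$, and put $\bt=\diag\vartheta(\omega^l\mu)$. By \eqref{stokes}, $\det P$ is continuous across the $N$ rays $\alpha_l=\pi$. As $\sum_lb(\omega^l\lambda)=0$,
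\[
\det P=\Delta(\lambda)\prod_l\omega^{-lb(\omega^l\lambda)}=\Bigl(\prod_l\Delta(\omega^l\lambda)\Bigr)^{1/N}.
\]
At $\lambda=0$ this equals $\det\Omega$, by \eqref{model} and $\det\Phi=1$. We \emph{normalize} $Q$ by a scalar function of $\lambda^N$ so that $\det P\equiv\det\Omega$.

\begin{framed}
\begin{RHP}\label{RHP}
Given $t\in\C^*$, find a matrix $F(\lambda)$ and a real vector $w$ such that
\begin{itemize}
\item $F$ is holomorphic in $\C^*$ and unitary for $|\lambda|=1$;
\item $M=FPe^{-x\bt}$ tends to $e^{-w}\Omega$ as $\lambda\to0$.
\end{itemize}
\end{RHP}
\end{framed}

By Proposition \ref{Pdirect}(a), every decaying solution solves this problem. For twisted $F$, the columns of $M$ are $d^{-l}\varphi(re^{i\alpha_l})$, where $\varphi=Fpe^{-x\vartheta}$. Relation \eqref{stokes} becomes
\begin{equation}\label{jump}
\varphi(e^{2\pi i}\mu)-\varphi(\mu)=\sum_{l=1}^nc_l\,e^{x(\vartheta(\omega^l\mu)-\vartheta(\mu))}d^{-l}\varphi(\omega^l\mu).
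\end{equation}
For $|\alpha+\pi|\le\kappa$ and $r<1$ the exponentials are at most $e^{-cx\eta}$ in modulus, because $\Re\vartheta=-\eta\cos\alpha$.

We use the following theorem of McIntosh \cite{McI}, in the form given in \cite[\S2.1]{BP}. A smooth twisted loop $G$ in $SL_N(\C)$ on $|\lambda|=r_0<1$ factors uniquely, and smoothly in $G$, as $G=G_+F$. Both factors are twisted; $G_+$ is holomorphic in $|\lambda|<r_0$ with $G_+(0)$ positive diagonal; $F$ is holomorphic in $r_0<|\lambda|<1/r_0$ and unitary on $|\lambda|=1$.

\begin{prop}\label{Pexist}
Problem \ref{RHP} has a unique solution for every $t\in\C^*$. The matrix $F$ is twisted, $w$ is a smooth solution of \eqref{toda}, and $Fe^{i\theta\gamma}$ solves \eqref{lax}.
\end{prop}

\begin{proof}
For two solutions, $F'F^{-1}$ tends to $e^{w-w'}$ at $0$ and is unitary on the circle. By reflection and Liouville's theorem it is constant, hence $I$.

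For existence we smooth the jumps. Choose a smooth $\chi$, supported in $|\alpha|<\pi+\kappa$, whose $2\pi$-translates sum to $1$. In the definition of $Pe^{-x\bt}$ replace $p$ by the sum of the branches of $\chi(\alpha)p$, and call the result $\cP$. By \eqref{stokes},
\[
\cP=Pe^{-x\bt}\bigl(I+O(e^{-cx\eta})\bigr),\qquad\det\cP=\det\Omega,\qquad\partial_{\bar\lambda}\cP=\cP\cN,
\]
where $\cN$ is smooth, traceless, and flat at $\lambda=0$. Also $\cP(\omega\lambda)=d\cP(\lambda)\Pi^{-1}$.

Let $\mathcal C$ be the solid Cauchy transform. Restrict $\cN$ to a small disc. Then $Z=\Omega+\mathcal C(Z\cN)$ is solved by contraction in the sup norm, smoothly in $t$. The solution has the symmetry of $\cP$, and $\det Z=\det\Omega$ by Liouville's theorem. So $G=Z\cP^{-1}$ is twisted and holomorphic in a punctured disc. Factor $G=G_+F$ on a small circle. Then $F=G_+^{-1}G$ extends to $\C^*$, and $\tilde M=F\cP=G_+^{-1}Z$ tends to $G_+(0)^{-1}\Omega$. This solves the problem, with $e^w=G_+(0)$.

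Put $\Psi=Fe^{i\theta\gamma}$. The first derivatives of $\tilde M$ in $t,\bar t$ are continuous at $\lambda=0$. Since $-x\vartheta=t/\lambda-\lambda\bar t$,
\[
\Psi_t\Psi^{-1}=\tilde M_t\tilde M^{-1}-\lambda^{-1}\tilde Md^{-1}\tilde M^{-1}+O(\lambda),\qquad
\Psi_{\bar t}\Psi^{-1}=\tilde M_{\bar t}\tilde M^{-1}+O(\lambda).
\]
As $\Omega d^{-1}=\Pi\Omega$, the first expression has a simple pole with residue $-W$. The second tends to $-w_{\bar t}$. Unitarity determines their behavior at $\infty$, and Liouville's theorem gives \eqref{lax}.
\end{proof}

\subsection{Opening Lenses}
In the rest of this section $Q$ is as in Theorem \ref{T1}. Write $g^*(\mu)=g(1/\bar\mu)^\dagger$. On the unit circle $M^*M=e^{x\bt}P^*Pe^{-x\bt}$.

The stationary points are the $2N$ points $\mu_0$ of the circle with $\alpha\in\frac\pi N\Z$. Around each take the disc $|\xi|<\varepsilon$, where $\mu=\mu_0e^{i\xi}$ and $\varepsilon$ is small.

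On each arc between stationary points, orthogonalize the columns of $P$ in order of increasing $|\alpha_l|$, without normalizing them. The resulting matrix $P^{\rm arc}$ has Gram matrix $\diag h(\alpha_l)$. Near $\mu_0$, orthogonalize each column only against those whose $|\alpha_l|$ is strictly smaller at $\mu_0$, and call the result $P^{\rm loc}$. Its Gram matrix has a $2\times2$ block for each pair of columns with angles $\pm\pi k/N$ at $\mu_0$, and $1\times1$ blocks for the angles $0$ and $\pi$. By \eqref{stokes}, the column with angle $\pi$ does not depend on the branch. Both matrices are rational in $P$ and $P^*$, so they continue analytically off the circle.

For $r<1$ define
\[
\hat M=\begin{cases}FP^{\rm loc}e^{-x\bt}&\text{in the discs},\\ FP^{\rm arc}e^{-x\bt}&\text{in the rest of the annulus }e^{-\varepsilon/2}<r<1,\\ M&\text{elsewhere}.\end{cases}
\]
Adding to column $l$ a multiple of a column $l'$ with $|\alpha_{l'}|<|\alpha_l|$ produces a factor of modulus $e^{-x\eta(\cos\alpha_{l'}-\cos\alpha_l)}$. With \eqref{jump}, this shows that all jumps of $\hat M$ are $I+O(e^{-cx})$, with one exception. On the parts of the disc boundaries inside the annulus, each $2\times2$ block has a triangular jump which is not small near the circle.

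\subsection{Global Parametrix}
Let
\[
\delta(\mu)=\exp\Bigl(\frac1{4\pi}\int_{-\pi}^\pi\frac{e^{i\alpha'}+\mu}{e^{i\alpha'}-\mu}\ln h(\alpha')\,d\alpha'\Bigr),\qquad\boldsymbol\delta=\diag\delta(\omega^l\mu).
\]
Then $\hat M\boldsymbol\delta^{-1}$ is unitary on the circle outside the discs. Since $\prod_lh(\alpha_l)=|\det\Omega|^2=N^N$, we have $\delta(0)=\sqrt N$. On the circle $h$ is analytic except at $\pm\pi k/N$, where $\ln h$ jumps by $\mp2\pi\nu_k$. Integration by parts gives
\begin{equation}\label{argdelta}
\arg\delta(e^{i\alpha})=\frac1{2\pi}\int\ln\Bigl|2\sin\frac{\alpha-\alpha'}2\Bigr|\,d\ln h(\alpha'),
\end{equation}
where $d\ln h$ includes the jumps.

\subsection{Local Parametrices}
Consider a $2\times2$ block of $P^{\rm loc}$, with columns $u_\pm$ at the angles $\pm\pi k/N+\xi$. Define the analytic functions
\[
n_\pm=(u_\pm^*u_\pm)^{1/2},\quad s=\frac{u_+^*u_-}{n_+n_-},\quad\nu=-\frac{\ln(1-ss^*)}{2\pi},\quad z=2\sqrt{m_kx}\,\sin\frac\xi2 .
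\]
At $\xi=0$ we have $s=s_k$ and $\nu=\nu_k$. Also $x(\vartheta_+-\vartheta_-)=im_kx-iz^2/2$. Put
\[
\hat s=se^{im_kx},\qquad\beta=(2\pi)^{-1/2}\,\hat s\,e^{i\pi/4+\pi\nu/2}\,\Gamma(1-i\nu),
\]
so that $\beta\beta^*=\nu$. With $z_1=e^{-3\pi i/4}z$, $z_2=e^{-\pi i/4}z$ and the parabolic cylinder functions $D_\bullet$, let
\[
Z=e^{-\pi\nu/4}\begin{pmatrix}D_{-i\nu}(z_1)&\beta e^{-i\pi/4}D_{i\nu-1}(z_2)\\ \beta^*e^{i\pi/4}D_{-i\nu-1}(z_1)&D_{i\nu}(z_2)\end{pmatrix}e^{iz^2\sigma_3/4},\qquad \sigma_3=\diag(1,-1).
\]
This is the usual model of \cite{DZ}, here with parameters depending on $\xi$. We need two consequences of the standard formulae for $D_\bullet$ \cite[Ch.~12]{DLMF}.

First, for frozen parameters, $Ze^{-iz^2\sigma_3/4}$ solves the system with matrix $i\left(\begin{smallmatrix}-z/2&\beta\\ \beta^*&z/2\end{smallmatrix}\right)$. For real $\xi$ its Gram matrix is therefore constant in real $z$. Evaluation at $z=\pm\infty$ gives
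\begin{equation}\label{gram}
Z^\dagger Z=\begin{pmatrix}1&\hat se^{-iz^2/2}\\ \hat s^*e^{iz^2/2}&1\end{pmatrix}.
\end{equation}
Second, in closed subsectors of $0<\arg z<\pi$,
\begin{equation}\label{Zas}
Z=\Bigl(I+\frac{Z_1}z+\frac{Z_2}{z^2}+O(z^{-3})\Bigr)\diag\bigl((-z)^{-i\nu},z^{i\nu}\bigr),\qquad Z_1=\begin{pmatrix}0&\beta\\-\beta^*&0\end{pmatrix},
\end{equation}
with $Z_2$ diagonal. The expansion holds up to $\arg z=0$ once $\hat s^*e^{iz^2/2}$ times the second column is subtracted from the first. It holds up to $\arg z=\pi$ once $\hat se^{-iz^2/2}$ times the first column is subtracted from the second. After scaling by $n_\pm$, these operations are exactly the triangular jumps of $\hat M$.

With $\delta_\pm$ the corresponding entries of $\boldsymbol\delta$, set
\[
B=\diag\Bigl(\frac{\delta_+}{n_+(-z)^{-i\nu}},\frac{\delta_-}{n_-z^{i\nu}}\Bigr),\qquad A=BZ\diag(n_+,n_-).
\]
For $\xi>0$ we have $|\delta_+|=n_+e^{-\pi\nu}$ and $|\delta_-|=n_-$; for $\xi<0$ the roles are reversed. So the entries of $B$ have modulus $1$ for real $\xi\ne0$. They are bounded and bounded away from zero near $\xi=0$, hence extend analytically to the disc by reflection. For small $\varepsilon$, $B^{\pm1}=O(x^{1/20})$. On the $1\times1$ blocks put $A=\boldsymbol\delta$. By \eqref{gram}, $\hat MA^{-1}$ is unitary on the circle inside the disc.

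\subsection{The Error Function}
Let $R=\hat MA^{-1}$ in the discs and $R=\hat M\boldsymbol\delta^{-1}$ outside them. Extend $R$ to $r>1$ by $R=(R^*)^{-1}$. It has no jump on the unit circle. Its other jumps are exponentially close to $I$, except that on the disc boundaries
\[
R_{\rm out}=R_{\rm in}\bigl(I+J_1+J_2+O(x^{-7/5})\bigr),\qquad J_1=\bigoplus\frac{BZ_1B^{-1}}z,\quad J_2=\bigoplus\frac{Z_2}{z^2}.
\]
The same expansion holds on both halves of a boundary, because the formal series in \eqref{Zas} is unitary for real $z$. Here $J_1=O(x^{-2/5})$, so the small norm theorem \cite[Theorem 8.1]{FIKN} applies.

Outside the discs, the first term of the Neumann series for $R(\infty)^{-1}R$ is the sum of the principal parts of $J_1$. Since $z\sim-i\sqrt{m_kx}\,(\mu-\mu_0)/\mu_0$, each block contributes at $\mu=0$
\[
\begin{pmatrix}0&X_k\\ \bar X_k&0\end{pmatrix},\qquad X_k=-\frac{i\beta}{\sqrt{m_kx}}\,\frac{B_+}{B_-}\Big|_{\xi=0}.
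\]
The second term consists of the contribution of $J_2$, products of residues at different stationary points, and products of the regular part and the residue of $J_1$ at the same point. The first two kinds are $O(1/x)$, since $B$ is unitary at $\xi=0$. The third kind is $O(x^{-1}\ln x)$, but it is diagonal. All later terms are $O(x^{-6/5})$.

On the other hand $R(\infty)^{-1}R(0)=R(0)^\dagger R(0)=N^{-1}\Omega^\dagger e^{-2w}\Omega$. Its entry $(l,l-k)$ gives
\[
\frac1N\sum_j\omega^{jk}e^{-2w_j}=X_k+\bar X_{N-k}+O(1/x),\qquad k=1,\dots,n .
\]
The diagonal entries are $1+O(x^{-4/5})$. Using $\sum w_j=0$ we obtain
\[
w_j=-\Re\sum_k\omega^{-jk}X_k+O(1/x).
\]
Now $|X_k|^2=\nu_k/(m_kx)$, and at $\xi=0$
\[
\arg\frac{B_+}{B_-}=\nu_k\ln(m_kx)+\lim_{\xi\to0}\bigl(\arg\delta_+-\arg\delta_-+2\nu_k\ln|\xi|\bigr).
\]
Inserting \eqref{argdelta} and $\arg\Gamma(1-i\nu)=-\pi/2-\arg\Gamma(i\nu)$ gives \eqref{infty} and \eqref{psi}. We also record that
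\begin{equation}\label{phidelta}
|\varphi(t,\mu)|\to|\delta(\mu)|\qquad(x\to\infty,\ r\le\tfrac12,\ |\alpha|\le\pi).
\end{equation}

Finally, the jumps of $R$, on a fixed contour in the $\mu$-plane, are analytic in $\theta$. In a thin strip they remain $I+O(x^{-1/4})$, since $\Im\nu$ stays small. So $R(\infty)^{-1}R(0)$, and with it $w$, extends to that strip, and $w\to0$ uniformly there.

\section{Asymptotics near $x=0$ and Connection Formulae}\label{s4}

\begin{prop}\label{Pzero}
For every germ $Q$, the solution of Problem \ref{RHP} satisfies \eqref{zero} and $E(1)<\infty$. Moreover $F\to I$ as $x\to0$, and $Q$ is given by \eqref{rec} and \eqref{Qdef}.
\end{prop}

\subsection{The Holomorphic Factor}
Let $\hat\cP(\zeta,\lambda')$ be the smoothed matrix built like $\cP$ from the branches
\[
d^{-l}(\omega^{-l}\zeta)^{\gamma+b(\omega^l\lambda')}e^\rho Q(\omega^l\lambda')\,e^{\omega^{-l}\zeta},
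\]
with $\zeta$ and $\lambda'$ independent. Then $\hat\cP(t/\lambda,\lambda)$ equals $x^\gamma e^\rho\cP$ times a diagonal matrix, holomorphic in $\lambda$ and equal to $I$ at $0$.

Let $x$ be small and $\zeta=t/\lambda$. By \eqref{stokes}, for frozen $\lambda'$ we have $\partial_{\bar\lambda}\hat\cP=\bar\lambda^{-1}\hat\cP\,\hat\cN(\zeta,\lambda')$. Here $\hat\cN$ is holomorphic in $\lambda'$ and is $O(e^{-c|\zeta|})$ for $|\zeta|\ge1/2$. Take a smooth $\chi_1$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put
\[
A=\Phi(\zeta)\,\hat\cP\bigl(\zeta,\lambda\chi_1(r/x)\bigr),\qquad
\mathcal B=\bigl(\bar\lambda^{-1}A\,\hat\cN(\zeta,\lambda)-\partial_{\bar\lambda}A\bigr)A^{-1}.
\]
By \eqref{model}, $A^{\pm1}$ are uniformly bounded for $r\le2x$, and $A\to\Omega$ at $\lambda=0$. The matrix $\mathcal B$ vanishes for $r\ge2x$. It is uniformly bounded, because $\hat\cN(\zeta,\lambda)-\hat\cN(\zeta,\lambda\chi_1)=O(r)$ and $\partial_{\bar\lambda}(\lambda\chi_1)=O(1)$.

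So $Y=I+\mathcal C(Y\mathcal B)$ has a twisted solution $Y=I+O(x)$, smooth in $t\ne0$. Put
\[
L=YA\,\hat\cP(\zeta,\lambda)^{-1}.
\]
This is holomorphic for small $\lambda\ne0$ and equals $Y\Phi(\zeta)$ for $r\ge2x$. Thus $L$ is holomorphic on $\C^*\cup\{\infty\}$, $L(\infty)=I$, and
\[
L\hat\cP\to e^{-2H}\Omega\quad(\lambda\to0),\qquad e^{-2H}:=Y(0),
\]
with $H=O(x)$ diagonal. Liouville's theorem gives $\det L=1$. Arguing as in Proposition \ref{Pexist}, $L_{\bar t}L^{-1}$ is bounded at $0$ and vanishes at $\infty$. So $L$ and $H$ are holomorphic in $t$, and we write $H=\sum_{l\ge1}\rho^{(l)}t^l$. The same argument for the $t$-derivative shows that $e^{2H}L\zeta^\gamma$ solves
\begin{equation}\label{holo}
y_\zeta=\bigl(\gamma/\zeta+2\lambda H'(\lambda\zeta)-\Pi\bigr)y .
\end{equation}
Since $L$ is twisted and bounded for $r\ge2x$,
\begin{equation}\label{Lser}
L=I+\sum_{l\ge1}\zeta^lL_l(t),\qquad \|L_l\|\le C2^l,
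\end{equation}
where $L_l$ is holomorphic in a fixed disc $|t|\le t_0$ and has entries only in the positions $(j,j+l)$.

\subsection{Iwasawa Factorization}
Let $G=x^{-\gamma}e^{-\rho}L\,e^\rho x^\gamma$. By \eqref{Lser}, the entries of $G-I$ are sums of the terms
\begin{equation}\label{Gser}
x^{a_{j+l}-a_j}\mu^{-l}e^{\rho_{j+l}-\rho_j}(L_l(t))_{j,j+l},\qquad a_{j+l}-a_j\ge\varepsilon l .
\end{equation}
Hence $G=I+O(x^\varepsilon)$ in the Wiener algebra of the unit circle. By the implicit function theorem, $GG^*=G_+G_+^*$, where $G_+$ is twisted, holomorphic in $\D$, positive at $0$, and real-analytic as a function of $G$ near $I$. Then $F=e^{H-\bar H}G_+^{-1}G$ solves Problem \ref{RHP}. It tends to $I$ as $x\to0$, and
\[
w=\gamma\ln x+\rho+H+\bar H+\ln G_+(0).
\]
Regard $x$ and $t$ in \eqref{Gser} as independent, and complexify $\bar t$. This gives
\[
\ln G_+(0)=\sum_{i,i'\ge0}c_{ii'}(x)\,t^i\bar t^{\,i'},\qquad |c_{ii'}(x)|\le Cx^\varepsilon t_0^{-i-i'} .
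\]
The $l$-th Fourier coefficient of this term is therefore $O(x^{l+\varepsilon})$. This proves \eqref{zero}, and $E(1)<\infty$ follows from admissibility.

\subsection{Connection Formulae}
Consider the solution $y=e^{2H}L\zeta^\gamma e^\rho Q(\lambda)$ of \eqref{holo}, with $t=\lambda\zeta$. For $\zeta\ge1$ and $0<r\le t_0/\zeta$, the vector $e^\zeta\zeta^{b}y$ is the first column of $e^{2H}YA$, so it is uniformly bounded. Thus $y$ is holomorphic at $\lambda=0$. By Cauchy's estimates its Taylor coefficients are $O(\zeta^le^{-\zeta})$, and by \eqref{holo} they satisfy \eqref{rec}. By \eqref{Lser}, $\zeta^{-\gamma}y\to e^\rho Q(\lambda)$ as $\zeta\to0$, uniformly on a small circle in $\lambda$. This is \eqref{Qdef}, and Proposition \ref{Pzero} is proved.

Every decaying solution solves Problem \ref{RHP} for the function $Q$ of Proposition \ref{Pdirect}. By Propositions \ref{Pexist} and \ref{Pzero}, it satisfies \eqref{zero}, that function is its $Q$-function, and $(\gamma,Q)$ determines it. This proves the first two sentences of Theorem \ref{T2}. Together with section \ref{s3} and the last statement of Proposition \ref{Pdirect}, it proves Theorem \ref{T1}.

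\section{Solutions with Linear Energy Growth}\label{s5}

Now $Q$ is holomorphic in $\D$ and normalized, with $\Delta\ne0$. Put $f(t,\mu)=\ln(|\varphi|/\sqrt N)$. When we write $f(t,\lambda)$ we mean the branch $-\pi<\alpha\le\pi$. Hadamard's inequality gives
\[
S(t,\lambda):=\sum_lf(t,\omega^l\lambda)\ge0 .
\]
A \emph{mean at scale $R$} is an average over the annulus $R/2\le x\le R$.

\subsection{Energy and the Canonical Solution}
Let $w$ be decaying and fix $r_1<1$. As $x\to\infty$, uniformly for $r\le r_1$, we have $S\to0$ and
\begin{equation}\label{fjump}
\frac{|\varphi(e^{2\pi i}\mu)-\varphi(\mu)|}{|\varphi(\mu)|}=O(e^{-cx\eta}),\qquad|\alpha+\pi|\le\kappa .
\end{equation}
The first statement is Proposition \ref{Pdirect}(b). The second follows from \eqref{jump}, because $|f|$ is at most a small multiple of $x\eta$. For small $r$ this is Proposition \ref{Pdirect}(a); for the other $r$, (b) and \eqref{lax} give $\nabla_tf\to0$.

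\begin{lem}\label{LX}
For a decaying solution there is a function $X(t)$, defined for large $x$, such that for every fixed $r\in(0,1)$
\[
X=\frac1{\pi r}\int_{-\pi}^\pi f(t,re^{i\alpha})\cos\alpha\,d\alpha+o(1),\qquad E(x)=\frac{Nx}2\int X\,d\theta+O(1).
\]
Suppose $X_\infty$ is a distribution such that the mean at scale $R$ of $|\int g(X-X_\infty)d\theta|$ tends to $0$ for every smooth $g$. Then $\mathfrak m$ exists and
\begin{equation}\label{mX}
\mathfrak m=\tfrac N2(X_\infty+X_\infty'')+N\Re\bigl(b'(0)e^{i\theta}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $y=e^w\varphi$. For large $x$, $\ln\langle y\rangle$ is holomorphic in the disc $r\le r_1$ cut along $\alpha=\pi$. It vanishes at $0$, has real part $f+o(1)$, and has a jump $O(e^{-cx\eta})$. Define real $X,Y$ by
\[
(X+iY)e^{-i\theta}=K=\frac1{2\pi i}\int_{|\lambda|=1/2}\ln\langle y\rangle\,\frac{d\lambda}{\lambda^2}.
\]
Cauchy's theorem gives the first formula. By \eqref{lax},
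\[
\partial_{\bar t}\ln\langle y\rangle=\lambda\Bigl(\frac{\sum_je^{2(w_{j+1}-w_j)}y_j}{\sum_jy_j}-1\Bigr)-\frac{b(\lambda)}{2\bar t}.
\]
The bracket tends to $V/N$ at $\lambda=0$ and has an exponentially small jump. Hence $K_{\bar t}=V/N-b'(0)/2\bar t+O(e^{-cx})$. Up to exponentially small terms this says
\[
(xX)_x-Y_\theta=\frac{2xV}N-\Re\bigl(b'(0)e^{i\theta}\bigr),\qquad(xY)_x+X_\theta=-\Im\bigl(b'(0)e^{i\theta}\bigr).
\]
Integrating the first equation gives the formula for $E$.

Under the last hypothesis, the second equation gives $Y\to-X_\infty'-\Im(b'(0)e^{i\theta})$ as distributions. The first then shows that $x^{-1}\int_{|t|<x}gV\,dA$ converges in mean to the pairing of $g$ with \eqref{mX}. For $g\ge0$ the integral is monotone in $x$, so convergence in mean implies convergence.
\end{proof}

The key estimate says that $f$ is almost harmonic in $\lambda$ up to a polynomially small distance from the circle. Its proof is in Appendix \ref{appB}.

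\begin{prop}\label{Pharm}
Let $w$ be decaying with $E(R)=O(R)$, and put $r_R=1-2R^{-1/20}$. For each large $R$ there is a function $\cH(t,\lambda)$, harmonic in $\lambda$ for $|\lambda|\le r_R$, such that the means at scale $R$ of $S$ and of $|f-\cH|$ tend to $0$, uniformly for $|\lambda|\le r_R$.
\end{prop}

\subsection{Linear Growth Implies Boundedness of $Q$}
Orthogonalize the columns of $M$ in order of increasing $|\alpha_l|$, obtaining vectors $n_l$. Put
\[
\Lambda=\sum_l\cos\alpha_l\,\ln\frac{|n_l|}{\sqrt N},\qquad X_r(t)=\frac1{\pi r}\int_0^{2\pi/N}\Lambda(t,re^{i\alpha})\,d\alpha,\qquad k_r(\theta)=X_r|_{x=0}.
\]
Orthogonalization lowers the logarithms of the column norms by nonnegative amounts whose sum is $S$. So $X_r$ differs from $(\pi r)^{-1}\int f\cos\alpha\,d\alpha$ by at most $(\pi r)^{-1}\int S\,d\alpha$.

Let $\mathsf H=\frac12(e^{-i\alpha}W+e^{i\alpha}W^T)$. Since $\tr W^2=\tr\Pi^2$, we have $\tr\mathsf H^2=\sum\cos^2\alpha_l+V/2$. With $\hat n_l=n_l/|n_l|$, equation \eqref{polar} gives
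\[
\Lambda_x=\eta\sum_l\cos\alpha_l\bigl(\cos\alpha_l-\hat n_l^\dagger\mathsf H\hat n_l\bigr)\ge\frac\eta2\Bigl(\sum_l\cos^2\alpha_l-\tr\mathsf H^2\Bigr)=-\frac{\eta V}4 .
\]
For $x\le1$ we use instead $|\Lambda_x|\le C\eta(1+\|W\|)$, which is integrable.

Suppose $E(R)=O(R)$. Then the mean at scale $R$ of $(k_r-X_r)_+$ is $O(\eta\ln R)$. By Lemma \ref{LX} and Proposition \ref{Pharm}, $X-X_{r_R}\to0$ in mean. Therefore
\begin{equation}\label{lower}
\text{the mean at scale $R$ of }(k_{r_R}-X)_+\text{ tends to }0 .
\end{equation}

Let $\mathcal W_k$ be the exterior product of the first $k$ columns of $M$ in our order, divided by $N^{k/2}$. Summation by parts gives
\begin{equation}\label{abel}
\Lambda=\sum_{k=1}^ng_k(\alpha)\ln|\mathcal W_k|,
\end{equation}
where $g_k$ is the gap between consecutive values of $\cos\alpha_l$; it is positive for $\alpha\notin\frac\pi N\Z$. Let $T_k(x,\mu)$ be the $\theta$-average of $\ln|\mathcal W_k|$ at fixed $\mu$. The factors $\mu^{-b}$ do not contribute, because $b(0)=0$. So $T_k(0,\mu)$ is, up to a constant and $O(1-r)$, the average over $|\lambda|=r$ of the subharmonic function $\ln|v_0\wedge\dots\wedge v_{k-1}|$. In particular it is bounded below.

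By \eqref{lower} and Lemma \ref{LX}, $\int k_r\,d\theta$ is bounded above. Hence so is $T_1(0,\mu)$. Thus $\ln|Q|$ has a harmonic majorant, and division by a zero-free scalar function makes $Q$ bounded.

\subsection{The Converse and the Energy Distribution}
We need a maximum principle which tolerates the Stokes jumps. Put
\[
\epsilon_x(r)=\ln\bigl(1+e^{C/(1-r)-cx\eta}\bigr).
\]

\begin{lem}\label{Lmax}
Let $\alpha_*\in\{\pi,\pi/N\}$. Let $u$ be continuous on $\{0<r<1,\ |\alpha|\le\alpha_*+\kappa\}$, subharmonic inside, and bounded above near $r=0$. Let $\mathsf P$ be harmonic in $\D$ and invariant under $\omega$. Assume that
\begin{enumerate}
\item $u\le\mathsf P+o(1)$ as $r\to1$, uniformly in $\alpha$;
\item for each $\mu$ on the two sides there is a point $\omega^l\mu$, with argument at most $\alpha_*-\kappa$ in modulus, such that $u(\mu)\le u(\omega^l\mu)+\epsilon_x(r)$.
\end{enumerate}
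Then $u\le\mathsf P+\epsilon'$ for $|\alpha|\le\alpha_*$, where $\epsilon'\to0$ as $x\to\infty$, independently of $u$ and $\mathsf P$.
\end{lem}

\begin{proof}
Let $\cH\ge0$ be the harmonic function on the sector with boundary values $\epsilon_x$ on the sides and $0$ on the arc. In the variable $s=-\ln r$ the sector is a half-strip of width at most $5\pi/2$. At points with $|\alpha|\le\alpha_*$, the Poisson kernel of the sides is at most $C\min(s',1)e^{-2|s-s'|/5}$. Dominated convergence gives $\cH\le\epsilon_1r^{2/5}$ there, with $\epsilon_1\to0$ as $x\to\infty$.

Consider $u-\mathsf P-\cH+C_1\epsilon_1\Re\mu^{2/5}+\epsilon_2\ln r$, with $\epsilon_2>0$. For large $C_1$, its value at a point of a side is strictly smaller than at the corresponding point $\omega^l\mu$. It tends to $-\infty$ at $r=0$, and its upper limit on the arc is at most $C_1\epsilon_1$. So it is at most $C_1\epsilon_1$ everywhere. Let $\epsilon_2\to0$.
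\end{proof}

Suppose $Q$ can be chosen bounded. After normalization there is an $\omega$-invariant harmonic function $\mathsf P\ge1$ which dominates $\ln|Q|$, $|\ln|\Delta||$ and $|\Im b|$. Then $\mathsf P$, $|b|$ and $\ln^+|c_l|$ are $O(1/(1-r))$. For fixed $t$, $\|F\|\to1$ as $r\to1$, so $f\le C\mathsf P$ near the circle. Relation \eqref{jump} gives hypothesis (2) for $f$ with $\alpha_*=\pi$. Using also $S\ge0$, we obtain
\begin{equation}\label{apriori}
|f(t,\lambda)|\le C\mathsf P(\lambda)\qquad\text{for all large }x .
\end{equation}
This holds for the solution of Problem \ref{RHP} whether or not it is known to decay. If it decays, Lemma \ref{LX} shows that $X$ is bounded, so $E(R)=O(R)$.

It remains to prove \eqref{planch}. Fix a large $x$ and a sector between consecutive rays $\alpha\in\frac\pi N\Z$. There $T_k(x,\mu)$ is subharmonic, and by \eqref{apriori} it is bounded above independently of $x$. As $r\to1$ it tends to $T_k:=\lim_{r\to1}T_k(0,\mu)$, because $F$ becomes unitary. So $T_k(x,\mu)-T_k$ is at most $C$ times the harmonic measure of the sides. Use \eqref{abel} and Lemma \ref{LX} at fixed $r$, and then let $r\to1$. This gives
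\[
\limsup_{x\to\infty}\int X\,d\theta\le\lim_{r\to1}\int k_r\,d\theta .
\]
Combined with \eqref{lower}, it shows that $X-k_{r_R}\to0$ in mean.

The functions $\ln|v_0\wedge\dots\wedge v_{k-1}|$ have harmonic majorants, so their restrictions to $|\lambda|=r$ converge weakly as $r\to1$. The same holds for $\Im b$. Let $k_r^0=(2\pi)^{-1}\int\ln h\,\cos\alpha\,d\alpha$, with $h$ evaluated at $\lambda=re^{i\theta}$. This is a sum of convolutions of these functions with bounded kernels, so it has a weak limit $X_\infty$. Moreover $rk_r=k_r^0+O(1-r)$. Indeed, the two differ only through the factors $r^{-\gamma}$ and $r^{-b}$, and $\int\Re b\,\cos\alpha\,d\alpha$ is bounded. Thus \eqref{mX} holds.

Now apply Lemma \ref{LX} to the regular solution with $Q$-function $Q(r\lambda)$. By \eqref{phidelta}, its function $X$ tends to $k_r^0$. Its energy distribution is found by inserting \eqref{infty} into $V=2\sum(w_{j+1}-w_j)^2+O(|w|^3)$ and averaging the oscillations. The result is
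\[
\tfrac N2\bigl(k_r^0+(k_r^0)''\bigr)+Nr\Re\bigl(b'(0)e^{i\theta}\bigr)=N\sum_k\sin\frac{\pi k}N\,\nu_k(re^{i\theta}).
\]
Finally, definition \eqref{sk} can be written as
\begin{equation}\label{nuwedge}
\pi\nu_k(\lambda)=\ln\frac{|v_0\wedge\dots\wedge v_{k-1}|\;|v_1\wedge\dots\wedge v_k|}{|v_1\wedge\dots\wedge v_{k-1}|\;|v_0\wedge\dots\wedge v_k|}\bigl(\omega^{-k/2}\lambda\bigr).
\end{equation}
So the limits $d\nu_k$ exist, and $r\to1$ gives \eqref{planch}. Theorem \ref{T2} is proved.

\subsection{Proof of Theorem \ref{T3}}
Let $Q$ be bounded. Divide it by a singular inner function so that the boundary measure of $\ln|Q|$ is absolutely continuous. If $\mathfrak m$ is absolutely continuous, so is every $d\nu_k\ge0$. By \eqref{nuwedge} and induction on $k$, so is the boundary measure of each $\ln|v_0\wedge\dots\wedge v_k|$. For $k=n$ this says that $\Delta$ is outer. Conversely, if $\Delta$ is outer, all these logarithms lie between $\ln|\Delta|-C$ and $C$, so every $d\nu_k$ is absolutely continuous.

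It remains to show that the solution of Problem \ref{RHP} decays when $\Delta$ is outer. We can now take $\mathsf P$ to be the Poisson integral of an integrable function, and $(1-r)b\to0$ uniformly as $r\to1$. Mark with a check the objects belonging to $\check Q(\lambda)=Q(r_1\lambda)$. By Theorem \ref{T1}, $\check w$ decays.

Consider $u=\ln\|M\check M^{-1}\|$ on the sector $-\pi<\alpha<-\pi+2\pi/N$, and continue $M$ and $\check M$ analytically by an angle $\kappa$ on both sides. By \eqref{apriori}, $M^{\pm1}$ and $\check M^{\pm1}$ are at most $e^{C/(1-r)}$ in norm. So \eqref{jump} and the twisting give hypothesis (2) of Lemma \ref{Lmax} with $\alpha_*=\pi/N$, after a rotation.

For hypothesis (1), let $\mathcal V=(v_0,\dots,v_n)$ and
\[
U(\lambda)=\max\ \ln^+\bigl\|\mathcal V\,\diag\bigl(e^{i\tau_l(\check b-b)(\omega^l\lambda)+\tau_l'}\bigr)\,\check{\mathcal V}^{-1}\bigr\|,
\]
the maximum being over real $|\tau_l|\le2\pi$ and complex $|\tau'_l|\le1-r_1$. The formula for $p_l$ and the unitarity of $F$ and $\check F$ give $u\le U+o(1)$ as $r\to1$.

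The function $U$ is subharmonic and at most $C(\mathsf P(\lambda)+\mathsf P(r_1\lambda))$. It is therefore bounded by the Poisson integral of its radial limits. As $r_1\to1$ these limits tend to $0$ almost everywhere and are uniformly integrable. Summing over rotations, we get an $\omega$-invariant harmonic majorant $\mathsf P_1$ of $U$ with $\mathsf P_1(0)\to0$ as $r_1\to1$.

Lemma \ref{Lmax}, evaluated as $\mu\to0$, gives $\max_j(\check w_j-w_j)\le\mathsf P_1(0)+o(1)$ as $x\to\infty$. Both vectors have sum zero, so $\limsup|w|\le C\mathsf P_1(0)$. Letting $r_1\to1$ completes the proof. \qed

\appendix

\section{Proof of Lemma \ref{Lzero}, and Radial Solutions}\label{appA}

The functions $U_j=e^{2(w_{j+1}-w_j)}$ are integrable near $0$. Write $w$ as the sum of the logarithmic potential $u$ of its Laplacian and a harmonic function on a punctured disc. By Brezis--Merle \cite{BM}, the logarithmic potential of an $L^1$ function satisfies $e^{|u|}\in L^p_{\rm loc}$ for every finite $p$. Also $|w|\le C\ln\sum U_j$ lies in every $L^p$. So the harmonic part is $\gamma\ln x$ plus a smooth function. H\"older's inequality now gives $a_{j+1}\ge a_j$, and $U_j\in L^p$ for some $p>1$ whenever $a_{j+1}>a_j$.

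Suppose $a_{i-1}<a_i=\dots=a_l<a_{l+1}$ with $l>i$. Let $Z(x)$ be the circular mean of $2(w_l-w_i)+2(l-i)\ln x$. Then $xZ'\to0$, and the Laplacian of $2(w_l-w_i)$ is at most $4(U_l+U_{i-1})\in L^p$. So $xZ'\le Cx^\varepsilon$, and $Z$ is bounded below as $x\to0$. By Jensen's inequality the circular mean of $x^2\sum U_j$ is bounded away from $0$, which contradicts integrability. Hence $\gamma$ is admissible. Then $u$ is H\"older continuous, and gradient estimates on discs of radius $x/2$ finish the proof.

A radial solution satisfies $w''+w'/x=-\nabla V(w)$. The function $\mathcal E=|w'|^2/2+V$ obeys $\mathcal E'=-|w'|^2/x$ and $(x^2\mathcal E)'=2xV$. So the solution exists for all $x>0$ and $E(1)<\infty$. For $x\ge1$, $w$ and $w'$ are bounded and $\int^\infty|w'|^2dx/x<\infty$. By convexity,
\[
V\le w\cdot\nabla V=|w'|^2-(w\cdot w')'-w\cdot w'/x .
\]
Hence $\int^\infty\mathcal E\,dx/x<\infty$. As $\mathcal E$ decreases, it tends to $0$, and $w$ is regular.

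\section{Proof of Proposition \ref{Pharm}}\label{appB}

\emph{Step 1: a criterion.} Let $1/2<r_1\le1-R^{-1/20}$, with $R$ large. Suppose that, for all $r\le r_1$, \eqref{fjump} holds on the annulus of scale $R$ and the mean of $S$ is at most $\epsilon$. Let $f^\sharp$ be the maximum of $f+x^{-1}\Re\mu^{1/2}$ over the branches $|\alpha|\le\pi+\kappa$. By \eqref{fjump}, a branch does not attain this maximum near its own edges. So $f^\sharp$ is subharmonic in $|\lambda|<r_1$, and $f^\sharp=f+O(1/R)$.

Let $\cH$ be the Poisson integral of $f^\sharp$ over $|\lambda|=r_1$. Then $\cH-f^\sharp\ge0$, and its sum over the points $\omega^l\lambda$ is at most the Poisson integral of $S$ plus $O(1/R)$. Hence
\begin{equation}\label{crit}
\text{the mean at scale $R$ of $|f-\cH|$ is $O(\epsilon+1/R)$, for each $|\lambda|\le r_1$.}
\end{equation}
For fixed $r_1$ the hypotheses hold for large $R$, with $\epsilon\to0$, by section \ref{s5}. So we need only consider $r\ge1/2$.

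\emph{Step 2: a gradient inequality.} Fix $\lambda$ and put $f_0=f+\Re(b\ln\mu)$, on the $t$-plane slit along $-\lambda\R_+$. Let $\hat\varphi=\varphi/|\varphi|$, and let $\Theta$ be its squared distance from $\C\one$. By \eqref{lax}, the derivative of $f_0$ in the direction making an angle $\tau$ with $\lambda$ is
\[
\eta\Re\bigl[e^{i\tau}(1-\hat\varphi^\dagger W\hat\varphi)\bigr].
\]
The number $1-\hat\varphi^\dagger\Pi\hat\varphi$ has real part at least $c\Theta$ and modulus at most $2\Theta$. Also $\|W-\Pi\|^2\le V$ and $0\le\one^T(W-\Pi)\one\le V/2$, so $\hat\varphi^\dagger(W-\Pi)\hat\varphi=O(V+\sqrt{V\Theta})$. With $\partial_1$ the derivative in the direction of $\lambda$, we obtain
\begin{equation}\label{cone}
|\nabla f_0|+\eta\Theta\le C\,\partial_1f_0+C\eta V .
\end{equation}
Define
\[
\cI(R,\lambda)=1+\max_l\frac1R\int_{|t|<R}\bigl(|\nabla f_0|+\eta\Theta\bigr)(t,\omega^l\lambda)\,dA .
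\]

\emph{Step 3: a bound on $\cI$ implies the criterion.} Suppose $\cI=\cI(R,\lambda)\le CR^{1/4}$ and $1-r\ge R^{-1/20}$. By the Sobolev--Poincar\'e inequality on the slit disc, the root mean square deviation of each $f_0(\cdot,\omega^l\lambda)$ from its mean is $O(\cI)$. The $N$ slits cut the disc into $N$ sectors. On each of them
\[
S=\sum_lf_0(t,\omega^l\lambda)-\ln|\Delta(\omega^i\lambda)/\det\Omega|,
\]
and every $i$ occurs for one sector.

Where all $\Theta(t,\omega^l\lambda)$ are small, the columns of $M$ are almost orthogonal and $S\le C\sum\Theta$. The remaining set has relative measure at most $\pi_0=C\cI/(\eta R)$. By the Cauchy--Schwarz inequality, the mean $\bar S$ over a sector satisfies $\bar S\le C\pi_0+\pi_0\bar S+C\cI\sqrt{\pi_0}$. Hence $\bar S=O(R^{-1/10})$. Comparing the sectors gives
\begin{equation}\label{Imb}
\Im b(\lambda)=O(\cI(R,\lambda)).
\end{equation}

Next, $|\nabla f_0|\le C(1+\|W\|)$, which is bounded for $x\ge1$ and integrable along rays at $0$. With the $L^2$ bound, this shows that the oscillation of $f_0$ on the slit disc is $O((\cI R)^{1/2})=O(R^{5/8})$. So the values of $S$ at $x=0$ are $O(R^{5/8})$ too. Cramer's rule and Hadamard's inequality in \eqref{stokes} then give $|c_l||p_l|\le e^{CR^{5/8}}|p_N|$, and $|p_N|/|p_0|=e^{2\pi\Im b}$. Since $x\eta\ge R^{19/20}/2$ on the annulus, \eqref{jump} yields \eqref{fjump} there, with constants independent of $\lambda$.

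\emph{Step 4: improvement at a smaller scale.} Suppose the hypothesis of Step 3 holds for $1/2\le r\le r_1$. Let $\chi_R(x)$ be a decreasing cutoff, equal to $1$ for $x\le R/2$ and to $0$ for $x\ge R$, with $|\chi_R'|\le C/R$. Put
\[
G(\lambda)=-\frac1R\int\chi_R'\,f(t,\lambda)\,e^{i\theta}dA,\qquad G_1(\lambda)=\Re\bigl(\bar\lambda G(\lambda)\bigr)/r .
\]
Integrate \eqref{cone} against $\chi_R$, and integrate by parts along lines parallel to the slit. The difference $f_0-f=\Re b\,\ln r-\alpha\Im b$ is orthogonal to $\cos\alpha$. Using $E(R)=O(R)$ we get
\[
\frac1R\int\chi_R\bigl(|\nabla f_0|+\eta\Theta\bigr)dA\le CG_1(\lambda)+C .
\]
Conversely, $|G|$ is at most $C$ times the left side plus $C|\Im b|$. This follows by integration by parts, since the jump of $f_0$ across the slit is bounded by the integral of $|\nabla f_0|$ around a circle. With \eqref{Imb} at scale $R/2$ we conclude that
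\begin{equation}\label{G}
\cI(R/2,\lambda)+|G(\lambda)|\le C+C\sum_lG_1(\omega^l\lambda).
\end{equation}

By Step 3 and \eqref{crit}, $G$ is within $O(1)$ of a harmonic function on $|\lambda|\le r_1$. The average of $G_1$ over $|\lambda|=1/2$ is $O(1)$, by Lemma \ref{LX} and $E(R)=O(R)$. Hence its average over $|\lambda|=r_1$ is $O(1)$. By \eqref{G}, so is the average of $|G|$ over that circle. The Poisson formula and \eqref{G} now give
\begin{equation}\label{improve}
\cI(R/2,\lambda)\le\frac C{r_1-r},\qquad\tfrac12\le r<r_1,
\end{equation}
with $C$ independent of $R$ and $r_1$.

For fixed $r_1$ and $R\to\infty$, \eqref{crit} holds anyway and $\Im b$ is bounded. So the same argument shows, with no hypothesis on $\cI$, that $\cI(R,\lambda)$ stays bounded as $R\to\infty$, uniformly on compact subsets of $1/2\le r<1$.

\emph{Step 5: descent.} Fix a large $R$, and put
\[
R_i=2^iR,\qquad r^{(i)}=1-R^{-1/20}-\sum_{i'>i}R_{i'}^{-1/5}.
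\]
By the last remark, $\cI(R_i,\lambda)\le R_i^{1/4}$ for $1/2\le r\le r^{(i)}$ when $i$ is large. If this holds for $i$, then \eqref{improve} gives $\cI(R_{i-1},\lambda)\le CR_i^{1/5}\le R_{i-1}^{1/4}$ for $r\le r^{(i-1)}$. So it holds for $i=0$. Since $r^{(0)}>r_R$, Steps 3 and 1 prove the proposition. \qed

\section{Comparison with the Radial Result for $n=2$}\label{appC}

If $Q=e^{-\rho}q$ is constant, Problem \ref{RHP} in the variable $\mu$ does not involve $\theta$, so $w$ is radial. Then $b=0$, $h$ is piecewise constant, and the integral in \eqref{psi} vanishes.

Take $N=3$, $\gamma=(\gamma_0,0,-\gamma_0)$ and $\rho=(\rho_0,0,-\rho_0)$. Admissibility means $-1/2<\gamma_0<1$, and uniqueness gives $w_1=0$ and $w_2=-w_0$. Put $g=(1-\gamma_0)/3$. By \eqref{q} and the reflection formula,
\[
Q_0^2:Q_1^2:Q_2^2=\frac1{q^\R}:2\cos\pi g:q^\R,\qquad q^\R=2g^2\,3^{2\gamma_0}e^{2\rho_0}\frac{\Gamma(-g)\Gamma(-2g)}{\Gamma(g)\Gamma(2g)} .
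\]
This is the parameter $q^\R$ of \cite{GIKMO1}. From $s_1=\sum Q_j^2\omega^{a_j}/\sum Q_j^2$ we get
\[
s_1=\omega\,\frac{q^\R e^{2\pi ig}+2\cos\pi g+e^{-2\pi ig}/q^\R}{q^\R+2\cos\pi g+1/q^\R},\qquad
e^{2\pi\nu_1}=\frac{q^\R+1/q^\R+2\cos\pi g}{8\cos\pi g\,\sin^2\pi g}.
\]
So $\nu_1$ and $\arg s_1-2\pi/3$ are the quantities called $X$ and $\alpha$ there. The condition $w_1=0$ in \eqref{infty} forces $\nu_2=\nu_1$ and $\psi_2=\psi_1-\pi/3$. Therefore
\[
w_0=\frac\sigma{\sqrt x}\cos\bigl(2\sqrt3\,x+\nu_1\ln x+\psi\bigr)+O(1/x),
\]
where
\[
\sigma^2=3\sigma_1^2=\frac{\sqrt3}2X,\qquad\psi=\psi_1-\frac\pi6=X\ln(24\sqrt3)+\frac{3\pi}4+\alpha-\arg\Gamma(iX).
\]
These are the connection formulae of \cite[Theorem 1.1]{GIKMO1}. The completeness statement of that theorem follows from Appendix \ref{appA}.

\end{document}
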